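# Self-intersection local times of random walks on percolation clusters: Upper tails from homogenization to trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_t$ be the local times of simple random walk on the infinite cluster of supercritical bond percolation on $\mathbb Z^d$. For every $d\ge2$ and $p>1$, we find the order of $\log P(\|\ell_t\|_p\ge tr_t)$, both quenched and annealed. This is done for all $r_t\to0$ such that $tr_t$ exceeds $t^{1/p}$ by a power of $\log t$. There are up to four regimes. In subcritical dimensions the quenched tail is governed by the homogenized Gagliardo–Nirenberg constant, but only if $r_t$ is below an explicit negative power of $\log t$, and this power is optimal. In that regime the conditioned local times approach the Gagliardo–Nirenberg optimizer. In the next two regimes the walk hides in a cavity at the end of a long pipe. In the last regime the tail is governed, in every dimension, by the Gagliardo–Nirenberg constant of the half-line. For $d\ge3$ the annealed tail is never the homogenized one.

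## 1. Introduction

The upper tails of the self-intersection local times of simple random walk on $\mathbb Z^d$ are well understood. Becker and König [BK12] and Laurent [La12] showed that, in subcritical dimensions, they are described by a continuous variational formula. The lattice enters this formula only through the Brownian limit of the walk. It is natural to ask whether the formula is universal, that is, whether it survives in a disordered medium in which the walk still converges to Brownian motion.

We answer this question for the supercritical percolation cluster. The answer depends on the size of the deviation, and we determine where the formula fails and what replaces it. The difficulty is that the walk may use the most favourable of polynomially many regions. Homogenization must therefore hold in all of them at once, with the sharp constant. Moreover, the $p$-norm of the local times is sensitive to small defects that the invariance principle does not see.

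### 1.1 Self-intersection local time

Consider Bernoulli bond percolation on $\mathbb Z^d$, $d\ge2$, with a parameter strictly between the critical value and $1$. Let $\mathbf P$ be its law, $\mathcal C$ the infinite cluster, $\vartheta=\mathbf P(0\in\mathcal C)$ and $\mathbf P_0=\mathbf P(\,\cdot\mid0\in\mathcal C)$.

Given a configuration $\omega$, let $(X_t)$ be the walk that starts at $0$ and crosses each adjacent open edge at rate $\frac12$. Its *quenched* law is $P^\omega$, and its *annealed* law is $\mathbb P=\int P^\omega\,\mathbf P_0(\mathrm d\omega)$. Under diffusive scaling it converges to a Brownian motion with covariance $\sigma^2\mathrm{Id}$, where $\sigma^2>0$.

Fix $p>1$ and put

$$\ell_t(x)=\int_0^t\mathbf 1_{\{X_u=x\}}\,\mathrm du,\qquad \|\ell_t\|_p=\Big(\sum_x\ell_t(x)^p\Big)^{1/p}.$$

For integer $p$, the quantity $\|\ell_t\|_p^p$ is the $p$-fold self-intersection local time. We use the exponents

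$$q=\frac p{p-1},\qquad \beta=\frac d{2q},\qquad \gamma=\frac d{(d-1)p}.$$

The dimension is *subcritical* if $\beta<1$, that is, if $d(p-1)<2p$. In this case, and also for $d=1$, let

$$\chi_{d,p}=\inf\Big\{\tfrac12\|\nabla g\|_2^2:\ g\in H^1(\mathbb R^d),\ \|g\|_2=\|g\|_{2p}=1\Big\}\in(0,\infty).\tag{1.1}$$

Up to translations there is a unique nonnegative minimizer $g_*$. It is smooth, radial and exponentially decaying [W83, Kw89].

### 1.2 Main results

We consider functions $r=r_t$ such that

$$r_t\to0\qquad\text{and}\qquad tr_t^q\ge(\log t)^{2d+2}.\tag{1.2}$$

We write $a\ll b$ if $a/b\to0$ as $t\to\infty$. We write $a\asymp b$ if $a/b$ eventually lies between two positive constants that depend only on $d$, $p$ and the percolation parameter. Put

$$J(s,r)=\max\Big\{\frac r{s^{1+\gamma}},\ \frac{r^q}s,\ r^{2q}\Big\}.$$

**Theorem 1.1 (Quenched upper tails).** *For $\mathbf P_0$-almost every $\omega$, the following holds for every $r$ satisfying (1.2).*

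*(i) For all $d\ge2$ and $p>1$,*
$$-\log P^\omega(\|\ell_t\|_p\ge tr)\asymp t\min\{r^{2q/d},\,J(\log t,r)\}.$$

*(ii) If $\beta<1$ and $r^{2q/d-1}\ll(\log t)^{-1-\gamma}$, then*
$$-\log P^\omega(\|\ell_t\|_p\ge tr)\sim\sigma^2\vartheta^{2/d}\chi_{d,p}\;t\,r^{2q/d}.$$

*(iii) If $r^q\gg1/\log t$, then*
$$-\log P^\omega(\|\ell_t\|_p\ge tr)\sim\tfrac14\chi_{1,p}\;t\,r^{2q}.$$

For the annealed law the relevant scale is the solution of $s=tJ(s,r)$, which is

$$s_t=\max\big\{(tr)^{1/(2+\gamma)},\ (tr^q)^{1/2},\ tr^{2q}\big\}.$$

**Theorem 1.2 (Annealed upper tails).** *Assume (1.2).*

*(i) For all $d\ge2$ and $p>1$,*
$$-\log\mathbb P(\|\ell_t\|_p\ge tr)\asymp\min\{tr^{2q/d},\,s_t\}.$$

*(ii) If $d=2$ and $tr^q\ll s_t$, then $-\log\mathbb P(\|\ell_t\|_p\ge tr)\sim\sigma^2\vartheta\chi_{2,p}\,tr^q$.*

*(iii) If $r^q\gg t^{-1/3}$, then $-\log\mathbb P(\|\ell_t\|_p\ge tr)\sim\frac14\chi_{1,p}\,tr^{2q}$.*

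In the homogenized regime we also identify the shape of the local times.

**Theorem 1.3 (Shape).** *In the setting of Theorem 1.1(ii), put $\alpha=(\vartheta r^q)^{-1/d}$. Then, for every $\varepsilon>0$,*

$$P^\omega\Big(\inf_{y\in\mathbb R^d}\Big\|\frac{\ell_t}t-r^q\,g_*^2\Big(\frac{\cdot-y}\alpha\Big)\mathbf 1_{\mathcal C}\Big\|_p>\varepsilon r\ \Big|\ \|\ell_t\|_p\ge tr\Big)\longrightarrow0 .$$

### 1.3 Remarks

**Remark 1.4 (Where homogenization fails).** If $r^{2q/d-1}\gg(\log t)^{-1-\gamma}$, then $J(\log t,r)\ll r^{2q/d}$. By Theorem 1.1(i), the power of the logarithm in Theorem 1.1(ii) is therefore optimal.

For $d\ge3$ one has $s_t\ll tr^{2q/d}$ throughout (1.2). For the first entry of $s_t$, compare the exponents at $r=t^{-1/q}$ and at $r=1$; the other two entries are $\ll tr^q$. So the annealed tail does not even have the order that it has on $\mathbb Z^d$. ◇

**Remark 1.5 (An example).** For $d=3$ and $p=2$, the order of the negative logarithm of the tail is as follows.

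| Quenched range | Order | Annealed range | Order |
|---|---|---|---|
| $r\le(\log t)^{-21/4}$ | $tr^{4/3}$ | $r\le t^{-3/14}$ | $(tr)^{4/11}$ |
| up to $(\log t)^{-3/4}$ | $tr(\log t)^{-7/4}$ | up to $t^{-1/6}$ | $r\sqrt t$ |
| up to $(\log t)^{-1/2}$ | $tr^2/\log t$ | larger $r$ | $tr^4$ |
| larger $r$ | $tr^4$ | | |

On the full lattice the order is $tr^{4/3}$ throughout. ◇

**Remark 1.6 (What is not proved).** In the two intermediate regimes we obtain the order but not the constant. The pipe can share closed edges with the wall of the cavity, so we do not expect the constant to come from the Wulff construction alone. We have not optimized the power of the logarithm in (1.2). ◇

### 1.4 Literature remarks

For the walk on $\mathbb Z^d$ we refer to the monograph [Ch10]. The asymptotics of Theorem 1.1(ii), with $\sigma=\vartheta=1$, were proved in [BK12] for $d(p-1)<2$ and a restricted range of $r$, and extended in [La12, CLM14]. Earlier special cases are in [CL04, BCR06]. Critical and supercritical dimensions are treated in [C10, La10]. Conditioned Brownian occupation measures are studied in [Pa26].

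In random media, annealed large deviations for local times among random conductances appear in [KSW12]. Quantitative homogenization on the cluster is developed in [AD18]. The effect of long pipes on resistances and cover times was observed in [A15]. We know of no earlier result on the upper tails of self-intersection local times on percolation clusters.

Several of our tools are borrowed. Isomorphism theorems were brought to this subject by Castell [C10], and Eisenbaum's version is used in [CLM14]. The block renormalization is in the tradition of [AP96]. The splitting in Lemma 2.6 is the "area opening" of image analysis [V93]. We also use the method of random paths for resistances and the IMS localization formula. The main new ingredient is a Gagliardo–Nirenberg inequality on the cluster that holds uniformly in a huge box, with the homogenized constant and with a trap term of optimal order (Lemma 2.6 and Proposition 2.9).

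### 1.5 Heuristic derivation

Suppose that the walk spreads its time over the cluster in a region of diameter $\alpha$, with profile $g^2$. Then $\|\ell_t\|_p\approx t(\vartheta\alpha^d)^{-1/q}\|g\|_{2p}^2$, and the Donsker–Varadhan cost is $\frac12\sigma^2t\alpha^{-2}\|\nabla g\|_2^2$. Optimizing gives Theorem 1.1(ii).

Alternatively, consider a cavity of volume $m^d$ that is attached to the rest of the cluster by a pipe of length $k\le m^d$. Its probability is $\exp\{-\Theta(k+m^{d-1})\}$, and the walk leaves it at a rate of order $1/(km^d)$. Staying there for a time $trm^{d/q}$ produces the required $p$-norm, at a cost of order $tr/(km^{d/p})$. Among traps of probability at least $e^{-s}$, the smallest cost is of order $tJ(s,r)$.

The quenched walk can find traps with $s\asymp\log t$. The annealed walk pays $s$ to create one, which leads to $s=tJ(s,r)$. If $r^{-q}\ll s$, the cavity is not needed. The walk then stays near the dead end of a pipe and sees a half-line.

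## 2. Proof of the theorems

Section 2.1 collects known facts, and Section 2.2 proves the lower bounds on the probabilities. Sections 2.3–2.5 contain the analysis on the cluster. The upper bounds are proved in Section 2.6 and Theorem 1.3 in Section 2.7.

### 2.1 Notation and known facts

Functions on $\mathcal C$ are extended by zero. Let $\mathcal D(f;\Lambda)$ be the sum of $(f(x)-f(y))^2$ over the open edges with both ends in $\Lambda$. Put

$$\mathcal E(f)=\tfrac12\mathcal D(f;\mathbb Z^d),\qquad \mathcal E_\lambda(f)=\mathcal E(f)+\lambda\|f\|_2^2 .$$

Two sites are $*$-adjacent if their sup-distance is $1$. We use the following facts.

**(F1)** [MP07, BB07, MR04] For $\mathbf P_0$-almost every $\omega$, the invariance principle holds under $P^\omega$. Moreover, $\sup_yP^\omega(X_u=y)\le Cu^{-d/2}$ for all large $u$, with a deterministic $C$.

**(F2)** [MP07, BB07] There are stationary, square-integrable, divergence-free flows $j_1,\dots,j_d$, vanishing off the edges of $\mathcal C$, such that
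$$\mathbf E\,j_i(0,e_k)=\sum_l\mathbf E\,j_i(0,e_l)j_k(0,e_l)=\vartheta\sigma^2\delta_{ik}.$$
They are the gradients of the harmonic coordinates.

**(F3)** [BM03, MR04, Pe08] Let $Q\subset\mathbb R^d$ be a cube of side $l$, and let $Q'$ be the concentric cube of side $3l$. With probability tending to $1$ as $M\to\infty$, every $f$ satisfies
$$\sum_{x\in\mathcal C\cap MQ}(f(x)-\bar f)^2\le C(lM)^2\,\mathcal D(f;MQ'),$$
where $\bar f$ is the average over $\mathcal C\cap MQ$. This follows from the spectral gap of the largest cluster in $MQ'$, which contains $\mathcal C\cap MQ$ with high probability.

**(F4)** There are $c,C>0$ for which the following hold.

- (a) [G99, Ch. 8] The cluster of $0$ is finite and reaches distance $m$ with probability at most $Ce^{-cm}$.
- (b) [AP96] The sites $0$ and $y$ are connected, at graph distance larger than $C|y|$, with probability at most $Ce^{-c|y|}$.
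- (c) [DS88, Ga89, Pi96] A given cube of side $m$ contains fewer than $\vartheta m^d/2$ sites of $\mathcal C$ with probability at most $Ce^{-cm^{d-1}}$.
- (d) [Pe08, Thm. 1.2] With probability at least $1-C\exp(-cv^{1-1/d})$, every finite connected $U\subset\mathcal C$ with $0\in U$ and $|U|\ge v$ has at least $c|U|^{1-1/d}$ open boundary edges.

**(F5)** [K86, Lemma 2.23], [T13] Let $A\subset\mathbb Z^d$ be finite and $*$-connected. Its *hull* $\hat A$ is the complement of the infinite nearest-neighbour component of $\mathbb Z^d\setminus A$. The set $\partial A$ of sites outside $\hat A$ that are $*$-adjacent to $A$ is nearest-neighbour connected.

The two regimes with sharp constants will be treated in parallel. In **case (H)** we assume $\beta<1$ and put

$$\chi=\chi_{d,p},\qquad\alpha=(\vartheta r^q)^{-1/d},\qquad I=\sigma^2\chi\alpha^{-2}=\sigma^2\vartheta^{2/d}\chi_{d,p}\,r^{2q/d}.\tag{2.1}$$

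In **case (L)** we define $\beta,\chi,\alpha,I$ by the same formulas, with $(d,\vartheta,\sigma^2)$ replaced by $(1,\frac12,1)$. Then $\alpha=2r^{-q}$ and $I=\frac14\chi_{1,p}r^{2q}$.

### 2.2 Proof of the lower bounds

**Lemma 2.1.** *In case (H), almost surely, $P^\omega(\|\ell_t\|_p\ge tr)\ge e^{-(1+o(1))tI}$.*

*In case (L), assume that $tI\to\infty$. Then for every $\varepsilon>0$ there is an $R$ with the following property. For large $t$, the walk on the half-line $\mathbb N$, started at its endpoint, stays within distance $R\alpha$ up to time $t$ and satisfies $\|\ell_t\|_p\ge tr$ with probability at least $e^{-(1+\varepsilon)tI}$.*

*Proof.* Consider case (H). Choose a smooth, radial, compactly supported $g$ with $\|g\|_2=1<\|g\|_{2p}$ and $\frac12\|\nabla g\|_2^2<(1+\varepsilon)\chi$. Let $V$ be the multiple of $|g|^{2p-2}$ with $\|V\|_q=1$, and choose
$$1<a'<a<\int Vg^2=\|g\|_{2p}^2 .$$

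Let $B$ be the limiting Brownian motion. By the Donsker–Varadhan lower bound [DV75], there are $R,T\ge1$ such that, with $\pi=e^{-(1+\varepsilon)\sigma^2\chi T}$,

$$\inf_{|y|\le1}P_y\Big(\int_0^TV(B_u)\,\mathrm du>aT,\ \sup_{u\le T}|B_u|<R-1,\ |B_T|<\tfrac12\Big)\ge3\pi .$$

Call $x\in\mathcal C$ *typical* if, for all $\alpha\ge\alpha_0$, the walk started at $x$ has the following two properties:

- the law of $((X_{\alpha^2u}-x)/\alpha)_{u\le T}$ is within Prokhorov distance $\delta$ of the law of $B$;
- all atoms of the law of $X_{\alpha^2T}$ are at most $C\alpha^{-d}$.

Fix $\delta$ small. From a typical $x$ with $|x|\le\alpha$, the walk then satisfies

$$\int_0^{\alpha^2T}V(X_u/\alpha)\,\mathrm du\ge a'\alpha^2T,\qquad\sup_{u\le\alpha^2T}|X_u|<R\alpha,\qquad|X_{\alpha^2T}|\le\alpha\tag{2.2}$$

with probability at least $2\pi$.

The atypical sites form a stationary set. By (F1), its density tends to $0$ as $\alpha_0\to\infty$, and the origin is eventually typical. Use the ergodic theorem and the bound on the atoms. For $\alpha_0$ large and then $\alpha$ large, we find that with probability at least $\pi$ the event (2.2) holds and $X_{\alpha^2T}$ is typical.

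Iterate this $\lfloor t/(\alpha^2T)\rfloor$ times. With probability at least $e^{-(1+\varepsilon)tI}$ we obtain
$$\sum_xV(x/\alpha)\ell_t(x)\ge(a'-o(1))t .$$
By the ergodic theorem, $\|V(\cdot/\alpha)\mathbf 1_{\mathcal C}\|_q\sim(\vartheta\alpha^d)^{1/q}=1/r$. Hölder's inequality now gives $\|\ell_t\|_p\ge tr$.

In case (L), the rescaled walk converges to $|B|$, uniformly in the starting point. The function $V$ is even, and $\|V(\cdot/\alpha)\mathbf 1_{\mathbb N}\|_q\sim(\alpha/2)^{1/q}=1/r$. So the same argument applies. ∎

Next we construct traps. Let $e$ be a unit lattice vector. Let $H$ consist of the *pipe* $x+e,\dots,x+ke$ and of a cube of side $m$ that has $x+(k+1)e$ as a corner and lies beyond the pipe. If $m=0$, there is no cube. We say that there is a *$(k,m)$-trap at $x$* if:

- the edges from $x$ along the pipe, up to the corner of the cube, are open;
- all other edges with exactly one end in $H$ are closed;
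- at least $\vartheta m^d/2$ sites are connected to that corner inside the cube.

This event depends only on edges that touch $H$, and

$$\mathbf P(\text{there is a $(k,m)$-trap at }x)\ge e^{-C(k+m^{d-1})}.\tag{2.3}$$

To see this, open all edges in the surface of the cube. Each site of the cube is connected to the surface with probability at least $\vartheta$. Hence the third condition holds with conditional probability at least $\vartheta/2$.

**Lemma 2.2.** *Fix $\eta>0$, and let $s\to\infty$ with $s\le t$. There are $k,m$ with $k,m^{d-1}\le\eta s$ such that a walk started at the site $x+e$ of a $(k,m)$-trap satisfies $\|\ell_{t/2}\|_p\ge tr$ with probability at least $t^{-C}e^{-C_\eta tJ(s,r)}$.*

*Proof.* Take
$$m=\big\lfloor\min\{(\eta s)^{1/(d-1)},(2^{1+q}r^q)^{-1/d}\}\big\rfloor,\qquad k=\min\{\lfloor\eta s\rfloor,m^d\}.$$
Let $\mathcal T$ be the component of $x+e$ in $H$, so that $|\mathcal T|\le2m^d$. Consider the function that grows linearly along the pipe and equals $1$ on the rest of $\mathcal T$. It shows that the principal Dirichlet eigenvalue $\lambda_1$ of $\mathcal T$ is at most $C/(km^d)$.

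Let $y$ be a maximum point of the principal eigenfunction. From $y$, the walk stays in $\mathcal T$ for a time $u$ with probability at least $e^{-\lambda_1u}$. The only exit from $\mathcal T$ is the edge to $x$, and the resistance between $x+e$ and $y$ is at most $|\mathcal T|-1$. So the walk from $x+e$ hits $y$ before leaving $\mathcal T$ with probability at least $1/|\mathcal T|$.

Take $u=tr(2m^d)^{1/q}\le t/2$. By Hölder's inequality, a stay of length $u$ in $\mathcal T$ gives $\|\ell_{t/2}\|_p\ge tr$. Finally, $\lambda_1u\le Ctr/(km^{d/p})\le C_\eta tJ(s,r)$. ∎

*The quenched lower bounds.* Let $n=\lceil t\rceil$ and $\delta=1/(4dp)$. Choose $\eta\in(0,1)$ so small that the bound in (2.3) is at least $n^{-\delta/2}$ whenever $k,m^{d-1}\le\eta\log n$.

Reveal successively the edges inside the centred boxes of radius $j\lceil3\log n\rceil$, for $j\le n^\delta$. If $0$ is connected inside the $j$-th box to a boundary site $x$, test for an outward $(k,m)$-trap at $x$. This test involves only unrevealed edges of the next box. Hence the probability that $0\in\mathcal C$ and all tests fail is at most $(1-n^{-\delta/2})^{\lfloor n^\delta\rfloor}$.

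By the Borel–Cantelli lemma, for all large $n$ and all such $(k,m)$, there is a $(k,m)$-trap within graph distance $n^{1/(2p)}$ of $0$. The walk follows a given path of length $l$ within time $l$ with probability at least $c^l$. Since $tJ(\log t,r)\ge t^{1/p-o(1)}$, both the cost and the duration of the journey are negligible.

Lemma 2.2 with $s=\log t$ and Lemma 2.1 now give the lower bounds in Theorem 1.1(i) and (ii). Here note that $r^{2q/d}\ge J(\log t,r)$ if $\beta\ge1$. For (iii), take $m=0$ and $k=\lfloor\eta\log n\rfloor\gg r^{-q}$, walk to the dead end, and apply case (L) of Lemma 2.1.

*The annealed lower bounds.* Place the trap at $x=0$. Consider the event that all edges inside $\partial H$ are open, and the event that $\partial H$ is connected to infinity off $H$. Both are increasing and independent of the trap. Their probabilities are at least $e^{-C(k+m^{d-1})}$ and $\vartheta$, respectively. By (F5), together they imply $0\in\mathcal C$. By Harris' inequality, (2.3) therefore also holds under $\mathbf P_0$.

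Lemma 2.2 with $s=s_t$ gives the lower bound $e^{-Cs_t}$. The almost sure bound of Lemma 2.1 implies the same bound under $\mathbb P$. This proves the lower bounds in Theorem 1.2(i) and (ii). For (iii), take $m=0$ and $k=\lceil R\alpha\rceil+2$ in case (L). Creating and traversing this pipe costs $O(r^{-q})$, which is $o(tr^{2q})$.

### 2.3 Regular environments

Fix integers $K\ge2$ and $M\ge1$. For $z\in\mathbb Z^d$ let $\square_z=Mz+\{0,\dots,M-1\}^d$. Let $\mathcal C_z$ be the set of $x\in\square_z$ that are joined by an open path to a site at sup-distance $M$ from $x$. For a function $f$, let $F(z)$ be its average over $\mathcal C_z$, and $F(z)=0$ if this set is empty.

A *block* is a translate $\mathsf b$ of $\{0,\dots,K-1\}^d$. Let $\mathsf b^+$ be the union of the boxes $\square_z$ with $z$ in $\mathsf b$ or $*$-adjacent to it. The block is *good* if:

- (a) $\big||\mathcal C_z|-\vartheta M^d\big|\le\vartheta M^d/K$ for all $z\in\mathsf b$;
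- (b) all sites of $\bigcup_{z\in\mathsf b}\mathcal C_z$ are connected to each other inside $\mathsf b^+$;
- (c) for every $f$, with the sum running over the nearest-neighbour edges of $\mathsf b$,
$$\vartheta\sigma^2M^{d-2}\sum_{\{z,z'\}\subset\mathsf b}(F(z)-F(z'))^2\le\Big(1+\frac1K\Big)\mathcal D(f;\mathsf b^+).$$

A site $z$ is *good* if all blocks containing it are good, and *bad* otherwise. Every edge lies in $(K-1)K^{d-1}$ blocks, and every open edge lies in at most $(K+2)^d$ of the sets $\mathsf b^+$. Summing (c) therefore gives

$$\vartheta\sigma^2M^{d-2}\sum_{\text{edges }\{z,z'\}\text{ with }z,z'\text{ good}}(F(z)-F(z'))^2\le\Big(1+\frac CK\Big)\,2\mathcal E(f).\tag{2.4}$$

**Lemma 2.3.** *For fixed $K$, a given block is good with probability tending to $1$ as $M\to\infty$.*

*Proof.* Let $\mathsf b=\{0,\dots,K-1\}^d$ and $O=[0,K)^d$. Every sequence of values of $M$ has a subsequence along which the following holds almost surely. Eventually $\mathcal C_z=\mathcal C\cap\square_z$ for all $z\in\mathsf b$, by (F4a), and (F3) eventually holds for each cube with dyadic corners. It suffices to show that the block is almost surely eventually good along such a subsequence.

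Property (a) follows from the ergodic theorem. For (b), apply (F3), on overlapping cubes of side $\frac12$ in $O$, to the indicator function of an open component of $\mathsf b^+$.

Suppose that (c) fails infinitely often, for functions $f_M$. By (b), their energies are positive. So we may assume that $\mathcal D(f_M;\mathsf b^+)=M^{d-2}$ and that $f_M$ has mean zero on $\mathcal C\cap MO$.

Fix $i\ge2$, and average $f_M$ over $\mathcal C\cap MQ$ for each dyadic cube $Q\subset O$ of side $2^{-i}$. By (F3) for cubes of side $2^{1-i}$, these averages are bounded in $M$. Along a further subsequence they converge, for every $i$, to the values of a step function $u_i$. By (F3) again,

$$\limsup_M\ M^{-d}\sum_{x\in\mathcal C\cap MO}\big(f_M(x)-u_i(x/M)\big)^2\le C4^{-i}.\tag{2.5}$$

Hence $u_i$ converges in $L^2(O)$ to some $u$, and $F_M(z)\to\bar u_z:=\int_{z+[0,1)^d}u$.

Let $\psi$ be a smooth vector field with compact support in the interior of $O$. Define a flow by $\mathcal J(x,x+e_k)=\sum_i\psi_i(x/M)\,j_i(x,x+e_k)$. Since the $j_i$ are divergence-free, summation by parts gives

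$$\sum_{x,k}\big(f_M(x+e_k)-f_M(x)\big)\mathcal J(x,x+e_k)=-\sum_{x,i,k}f_M(x)\Big[\psi_i\Big(\frac xM\Big)-\psi_i\Big(\frac{x-e_k}M\Big)\Big]j_i(x-e_k,x).$$

Multiply by $M^{1-d}$. By (2.5), (F2) and the ergodic theorem, the right side tends to $-\vartheta\sigma^2\int u\operatorname{div}\psi$. By the Cauchy–Schwarz inequality and (F2), the left side is asymptotically at most $(\vartheta\sigma^2)^{1/2}\|\psi\|_2$ in absolute value. Therefore $\vartheta\sigma^2\int_O|\nabla u|^2\le1$.

Jensen's inequality gives $\sum_{\{z,z'\}\subset\mathsf b}(\bar u_z-\bar u_{z'})^2\le\int_O|\nabla u|^2$. This contradicts the failure of (c). ∎

Let $n$ be a large integer and let $2\log n\le s\le n$. Let $\mathcal A$ be the family of $*$-components of bad sites that meet $[-n^3,n^3]^d$. Call $A\in\mathcal A$ *large* if $|A|>\log n$.

**Lemma 2.4.** *For every $K$ there are $M=M(K)$ and $C_K$ such that, for large $n$, the following holds with probability at least $1-3e^{-2s}$:*

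$$\sum_{A\text{ large}}|A|\le2s,\tag{2.6}$$

$$\sum_{A\cap Q\ne\emptyset}|A|^3\le\frac{|Q|}K\qquad\text{for all lattice cubes }Q\subset[-n^3,n^3]^d\text{ with }|Q|\ge C_Ks^3.\tag{2.7}$$

*Proof.* The field of bad sites has a finite range of dependence that does not depend on $M$. By Lemma 2.3, a given set of $k$ sites is therefore entirely bad with probability at most $\delta^k$, where $\delta\to0$ as $M\to\infty$. At most $C^k$ $*$-connected sets of size $k$ contain a given site. For $w\ge0$, expanding the product $\prod_A(1+(e^{w(|A|)}-1))$ gives

$$\mathbf E\exp\sum_{A\cap Q\neq\emptyset}w(|A|)\le\exp\Big(|Q|\sum_{k\ge1}(C\delta)^k(e^{w(k)}-1)\Big).\tag{2.8}$$

First take $w(k)=k\mathbf 1_{\{k>\log n\}}$ and $Q=[-n^3,n^3]^d$. For small $\delta$ the right side is at most $2$. So (2.6) fails with probability at most $2e^{-2s}$. If (2.6) holds, then every $A\in\mathcal A$ satisfies $|A|\le2s$.

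Next take $w(k)=k^3(2s)^{-2}\mathbf 1_{\{k\le2s\}}$. Then $e^{w(k)}-1\le w(k)e^k$. For small $\delta$, the right side of (2.8) is thus at most $\exp(|Q|/(8Ks^2))$. By Markov's inequality, the probability that (2.6) holds and a given $Q$ violates (2.7) is at most $\exp(-|Q|/(8Ks^2))$. There are at most $e^{Cs}$ cubes, so a large $C_K$ completes the proof. ∎

From now on $M=M(K)$. Put

$$D=\mathcal C\cap[-n^2,n^2]^d,\qquad v=C_1s^{d/(d-1)}.$$

We call $\omega$ *$(n,s)$-regular* if $0\in\mathcal C$ and the following hold.

- (R1) Every connected $U\subset D$ with $|U|\ge v$ has at least $c|U|^{1-1/d}$ open boundary edges.
- (R2) Every $x\in D$ has at least $v$ sites within graph distance $C_2s$.
- (R3) The bounds (2.6) and (2.7) hold for all $2\le K\le K_n$.

**Lemma 2.5.** *If $C_1$ is large enough, $C_2$ is large enough in terms of $C_1$, and $K_n\to\infty$ slowly enough, then $\mathbf P_0(\omega\text{ is not $(n,s)$-regular})\le e^{-s}$ for large $n$.*

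*Proof.* For (R1), use (F4d) and a union bound. For (R2), take a cube of side $m=\lceil Cs\rceil$ at distance $m$ from $x$. By (F4b) and (F4c), with probability at least $1-Cm^de^{-cm}$ it contains at least $\vartheta m^d/2\ge v$ sites of $\mathcal C$, all within graph distance $Cm$ of $x$ if $x\in\mathcal C$. Sum over $x$. For (R3), use Lemma 2.4. ∎

We record some geometry of a regular environment, for a fixed $K\le K_n$. For distinct $A,A'\in\mathcal A$, the $*$-neighbourhood of $A$ is connected and avoids $A'$. So it lies in a single component of $\mathbb Z^d\setminus A'$. It follows that hulls are nested or disjoint. If $\hat A$ is maximal, then $\partial A$ is a connected set of good sites that meets no hull.

Every edge leaving $\hat A$ joins $A$ to $\partial A$. Hence $|\hat A|\le C|A|^2$, by the isoperimetric inequality in $\mathbb Z^d$. Also, $\hat A$ has sup-diameter at most $|A|\le2s$.

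Call $z\in[-3n^2,3n^2]^d$ *free* if it lies in no hull. Free sites are good. Any two of them are joined by a path of good sites, since a path can be diverted along the sets $\partial A$. By (b), the sets $\mathcal C_z$ with $z$ free therefore lie in one open cluster. An infinite open path from $0$ visits the box of a free site, so this cluster is $\mathcal C$. Thus

$$\mathcal C_z=\mathcal C\cap\square_z\qquad\text{for every free }z.\tag{2.9}$$

### 2.4 Two inequalities on the cluster

In this section $\omega$ is $(n,s)$-regular. The first lemma separates a function into a part that behaves as on $\mathbb Z^d$ and a part that lives in traps.

**Lemma 2.6.** *Every $f\ge0$ supported in $D$ can be written as $f_1+f_2$, with $f_i\ge0$ and $\mathcal E(f_i)\le\mathcal E(f)$, in such a way that*

$$\|f_1\|_{2p}^2\le C\,\mathcal E(f)^{\beta}\|f\|_2^{2-2\beta}\quad\text{if }\beta<1,\qquad\|f_1\|_{2p}^2\le C\,\mathcal E(f)\quad\text{if }\beta\ge1,\tag{2.10}$$

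$$\|f_2\|_{2p}^2\le C\min\{s^{1+\gamma},\ s^{1/q}\lambda^{-1/p}\}\,\mathcal E_\lambda(f)\qquad\text{for all }\lambda>0.\tag{2.11}$$

*The decomposition does not depend on $p$.*

*Proof.* For $u\ge0$, let $U_u$ be the union of those components of $\{f>u\}$ in $\mathcal C$ that have at least $v$ sites. These sets decrease in $u$. Put $f_1=\int_0^\infty\mathbf 1_{U_u}\,\mathrm du$ and $f_2=f-f_1$.

If $\{x,y\}$ is open and $f(x)\ge f(y)$, then $x$ and $y$ lie in the same component at all levels below $f(y)$. Hence $0\le f_i(x)-f_i(y)\le f(x)-f(y)$, and so $\mathcal E(f_i)\le\mathcal E(f)$.

The level sets of $f_1$ are the sets $U_u$. By (R1) they satisfy the $d$-dimensional isoperimetric inequality. The co-area formula for $f_1^k$ and the Cauchy–Schwarz inequality give, for $k\ge2$,

$$\|f_1\|_{kd/(d-1)}^k\le C_k\,\mathcal E(f)^{1/2}\|f_1\|_{2k-2}^{k-1}.$$

For $d\ge3$, the choice $k=\frac{2d-2}{d-2}$ yields $\|f_1\|^2_{2d/(d-2)}\le C\mathcal E(f)$. For $d=2$, induction yields $\|f_1\|_{2k}^{2k}\le C_k\mathcal E(f)^{k-1}\|f\|_2^2$ for integers $k$. Now (2.10) follows from Hölder's inequality and the monotonicity of the $\ell^p$-norms.

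Let $f_2(x)>0$ and $u=f_1(x)$. The component $W$ of $x$ in $\{f>u\}$ has fewer than $v$ sites, whereas the component of $x$ at every lower level has at least $v$ sites. It follows that $f_1=u$ on $W$, and that $f_1=f$ at the neighbours of $W$ in $\mathcal C\setminus W$. So $W$ is a component of $\{f_2>0\}$.

Put $f_W=f_2\mathbf 1_W$. By (R2), every site of $W$ is joined to the complement of $W$ by a path of length at most $C_2s$. Hence $\|f_W\|_\infty^2\le Cs\,\mathcal E(f_W)$. Combine this with the two bounds

$$\|f_W\|_{2p}^2\le v^{1/p}\|f_W\|_\infty^2,\qquad\|f_W\|_{2p}^2\le\|f_W\|_\infty^{2/q}\|f_W\|_2^{2/p}.$$

This gives $\|f_W\|_{2p}^2\le C\min\{s^{1+\gamma},s^{1/q}\lambda^{-1/p}\}\mathcal E_\lambda(f_W)$. Finally, sum over $W$, using $\|f_2\|_{2p}^2\le\sum_W\|f_W\|^2_{2p}$ and $\sum_W\mathcal E_\lambda(f_W)=\mathcal E_\lambda(f_2)\le\mathcal E_\lambda(f)$. ∎

The second lemma says that few sites have a large resistance to the complement of $D$.

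**Lemma 2.7.** *If $C_1$ is large enough, there is a set $Z\subset D$ with $|Z|<v$ such that every $f$ supported in $D$ satisfies*

$$f(x)^2\le C(\log n)^{2d-1}\mathcal E(f)\quad(x\notin Z),\qquad f(x)^2\le Cs(\log n)^{2d-1}\mathcal E(f)\quad(x\in Z).$$

*Proof.* Take $K=2$. From a site $z$, draw a half-line in a uniformly random direction. Let $\Gamma$ be a nearest-neighbour path from $z$ to infinity that stays within bounded distance of this half-line. The probability that $\Gamma$ meets a large $A\in\mathcal A$ is at most

$$\Phi(z)=C\sum_{A\text{ large}}\ \sum_{y\in A}(1+|y-z|)^{1-d}.$$

Let $Z'=\{\Phi\ge\frac12\}$. We have $\sum_{z\in Z'}(1+|y-z|)^{1-d}\le C|Z'|^{1/d}$ for every $y$. So (2.6) gives $|Z'|\le Cs|Z'|^{1/d}$, that is, $|Z'|\le Cs^{d/(d-1)}$. Put $Z=D\cap\bigcup_{z\in Z'}\square_z$. The constants so far do not depend on $C_1$, so $|Z|<v$ if $C_1$ is large.

Let $x\in D\cap\square_z$ with $z\notin Z'$, and condition $\Gamma$ to avoid all large components. If $\Gamma$ meets a hull $\hat A$, then it meets $A$, so this hull has diameter at most $\log n$.

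We now build an open path from $x$. Follow an infinite open path until it first enters the box of a free site. Then follow $\Gamma$, diverted along the boundaries of the maximal hulls it meets, using (b) to pass from box to box. Stop on leaving $D$, and erase loops.

The resulting path stays within distance $C\log n$ of the rescaled half-line. So it uses an edge $e$ with probability at most
$$\pi(e)=C(\log n)^{d-1}(1+\operatorname{dist}(x,e))^{1-d}.$$
Sum the increments of $f$ along the path and take expectations. The Cauchy–Schwarz inequality gives $f(x)^2\le2\mathcal E(f)\sum_e\pi(e)^2$, where the sum runs over the edges that touch $D$. This sum is at most $C(\log n)^{2d-1}$.

For $x\in Z$, (R2) provides a site outside $Z$ within graph distance $C_2s$. This gives the second bound. ∎

### 2.5 The sharp constants

In both cases (H) and (L), put $\lambda=(\frac1\beta-1)I$. For $h$ on $\mathcal C$ and $g\in H^1(\mathbb R^d)$, define

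$$\mathcal Q_t(h)=\frac{\beta\,\mathcal E_\lambda(h)}{\vartheta\alpha^dI},\qquad N_t(h)=\frac{\|h\mathbf 1_{\mathcal C}\|_{2p}}{(\vartheta\alpha^d)^{1/2p}},\qquad\mathcal Q(g)=\frac\beta{2\chi}\|\nabla g\|_2^2+(1-\beta)\|g\|_2^2 .$$

In case (L) these formulas are again read with $(d,\vartheta,\sigma^2)=(1,\frac12,1)$. For $f=(tr^q)^{1/2}h$ we have

$$\mathcal E_\lambda(f)=\frac{tI}\beta\,\mathcal Q_t(h),\qquad\|f\|_{2p}^2=tr\,N_t(h)^2.\tag{2.12}$$

By scaling in (1.1) and the inequality between weighted means,

$$\|g\|_{2p}^2\le\Big(\frac{\|\nabla g\|_2^2}{2\chi}\Big)^\beta\|g\|_2^{2-2\beta}\le\mathcal Q(g).\tag{2.13}$$

In case (H) we assume that $\omega=\omega_t$ is $(n,s)$-regular, where $n=\lceil t\rceil$, and that

$$s^{1+\gamma}\ll r^{1-2q/d}\asymp\alpha^{2-2\beta}.\tag{2.14}$$

This implies

$$s\ll\alpha\qquad\text{and}\qquad s^3\ll\alpha^d.\tag{2.15}$$

Indeed, $1+\gamma\ge2-2\beta$ because $(d-1)^2>d(d-2)/p$. This gives the first relation, and also the second if $d\ge3$. For $d=2$, (2.14) reads $s^{p+2}\ll\alpha^2$.

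**Lemma 2.8.** *In case (H), fix $R$. Let $x_t\in D$, and let $h_t\ge0$ be supported in $D\cap(x_t+[-R\alpha,R\alpha]^d)$ with $\mathcal Q_t(h_t)\le1$. Then every sequence $t\to\infty$ has a subsequence for which there is a $g\ge0$ with $\mathcal Q(g)\le1$ and*

$$N_t\Big(h_t-\varphi\Big(\frac{\cdot-x_t}\alpha\Big)\Big)\to\|g-\varphi\|_{2p}\qquad\text{for all }\varphi\in C_c(\mathbb R^d).$$

*Proof.* We have $\mathcal E(h_t)\le C\alpha^{d-2}$ and $\|h_t\|_2^2\le C\alpha^d$. Decompose $h_t$ as in Lemma 2.6. By (2.11) and (2.14), the $N_t$-norm of the second part tends to $0$. So we may replace $h_t$ by its first part. Applying (2.10) with a subcritical $p'>p$, we then have

$$\sum_xh_t(x)^{2p'}\le C\alpha^d.\tag{2.16}$$

Let $K\le K_n$ tend to infinity slowly with $t$, and put $a=\alpha/M$. By (2.15) we can arrange that $a\gg s$ and $a^d\gg C_Ks^3$, and that the other $K$-dependent constants below are $o(\alpha^2)$.

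Let $F$ be the function of box averages of $h_t$. Define $\tilde F$ to be $F$ outside the hulls. On each maximal hull $\hat A$, let $\tilde F$ be the value of $F$ at some fixed site of $\partial A$. Put
$$U_t(y)=\tilde F\big(\lfloor(x_t+\alpha y)/M\rfloor\big).$$
These functions are supported in a fixed bounded set, since hulls have diameter at most $2s\ll a$.

Write the difference quotient of $U_t$ at mesh $1/a$ as $Y_t+W_t$. Here $Y_t$ comes from the edges between free sites and $W_t$ from the edges that leave a maximal hull. By (2.4),

$$\|Y_t\|_2^2\le(1+o(1))\,\frac{2\mathcal E(h_t)}{\vartheta\sigma^2\alpha^{d-2}}.\tag{2.17}$$

Let $E_A$ be the sum of $(F(z)-F(z'))^2$ over the edges inside $\partial A$. Since $\partial A$ is connected, the oscillation of $F$ on it is at most $C(|A|E_A)^{1/2}$. At most $2d|A|$ edges leave $\hat A$. Each edge lies in boundedly many sets $\partial A$, so (2.4) gives $\sum_AE_A\le Ca^{d-2}$. Only components that meet a cube of side $Ca$ contribute, and (2.7) applies to this cube. Therefore

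$$\|W_t\|_1\le Ca^{1-d}\sum_A|A|^{3/2}E_A^{1/2}\le Ca^{1-d}\Big(\frac{a^d}K\Big)^{1/2}a^{(d-2)/2}=\frac C{\sqrt K}\to0 .$$

So $U_t$ is bounded in $BV$, and along a subsequence it converges in $L^1$ to some $g\ge0$. The distributional gradient of $g$ is the weak $L^2$-limit of $Y_t$.

It remains to compare $h_t$ with $U_t$. By (b), the sum of $(h_t(x)-F(z))^2$ over free $z$ and $x\in\mathcal C_z$ is at most a $K$-dependent constant times $\mathcal E(h_t)$. This is $o(\alpha^d)$. By (2.7) and $|\hat A|\le C|A|^2$, the hulls fill a vanishing fraction of any cube of side $Ca$ around $x_t/M$. By (a) and (2.9), the cluster has density $\vartheta+o(1)$ in the box of each free site.

Together with the uniform integrability provided by (2.16), these facts give

$$\frac1{\vartheta\alpha^d}\sum_{x\in\mathcal C}\Psi\Big(\frac{x-x_t}\alpha,h_t(x)\Big)\to\int\Psi(y,g(y))\,\mathrm dy$$

for every continuous $\Psi(y,u)$ that vanishes for large $|y|$ and is bounded by $C(1+u^{2p})$. This proves the asserted convergence. It also shows that $\|h_t\|_2^2/(\vartheta\alpha^d)\to\|g\|_2^2$. With (2.17), we obtain $\mathcal Q(g)\le\liminf\mathcal Q_t(h_t)\le1$. ∎

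**Proposition 2.9.** *In both cases, uniformly over $h\ge0$ supported in $D$,*

$$N_t(h)^2\le(1+o(1))\,\mathcal Q_t(h).\tag{2.18}$$

*In case (H) this is uniform over the $(n,s)$-regular environments. In case (L) it is uniform over all environments, and in addition $\|h\|_\infty^2\le C\mathcal Q_t(h)$.*

*Proof.* Case (H). Take a smooth $\psi\ge0$, supported in $(-1,1)^d$, with $\sum_{i\in\mathbb Z^d}\psi^2(\cdot-i)=1$. Put $\psi_i(x)=\psi(\frac x{R\alpha}-i)$ and $h_i=\psi_ih$. We have

$$\sum_i(h_i(x)-h_i(y))^2=(h(x)-h(y))^2+h(x)h(y)\sum_i(\psi_i(x)-\psi_i(y))^2 .$$

This identity and the triangle inequality in $\ell^p$ give

$$\sum_i\mathcal Q_t(h_i)\le(1+CR^{-2})\mathcal Q_t(h),\qquad N_t(h)^2\le\sum_iN_t(h_i)^2.\tag{2.19}$$

Lemma 2.8 with $\varphi=0$, together with (2.13), shows that $N_t(h_i)^2\le(1+o(1))\mathcal Q_t(h_i)$ uniformly. Now let $R\to\infty$.

Case (L). Order the values of $h$ as $h^*_0\ge h^*_1\ge\cdots$. Since $\mathcal C$ is infinite and connected, for each $k$ some open edge leaves the set of sites of rank at most $k$. An edge between sites of ranks $i<j$ contributes at least $\sum_{i\le k<j}(h_k^*-h^*_{k+1})^2$ to $2\mathcal E(h)$. Hence
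$$2\mathcal E(h)\ge\sum_k(h^*_k-h^*_{k+1})^2 .$$

Let $g$ be the even, piecewise linear function on $\mathbb R$ with $g(k/\alpha)=h_k^*$. Then $\mathcal Q(g)\le\mathcal Q_t(h)$ and
$$N_t(h)\le\|g\|_{2p}+(\alpha/2)^{-1/2p}g(0).$$
Since $\|h\|_\infty^2=g(0)^2\le C\mathcal Q(g)$, both claims follow from (2.13). ∎

### 2.6 Proof of the upper bounds

Let $n=\lceil t\rceil$. Let $G$ be the Green function of the walk killed at rate $\lambda$ and on leaving $D$. Then $G(x,x)=\sup f(x)^2/\mathcal E_\lambda(f)$, where the supremum runs over the nonzero $f$ supported in $D$.

**Lemma 2.10.** *Let $\lambda\ge1/t$ and $0\le E\le t$. Assume one of the following:*

*(A) $\omega$ is $(n,s)$-regular and $s^{1+\gamma}(\log t)^{2d}\ll tr$;*

*(B) $\max_xG(x,x)\le Cr^{-q}$ and $tr^{2q}\gg\log t$.*

*Then, outside an event of $P^\omega$-probability at most $Ct\,e^{\lambda t-E}$, there is an $f\ge0$ supported in $D$ such that*

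$$\mathcal E_\lambda(f)\le E\qquad\text{and}\qquad\big\|(\sqrt{\ell_t}-f)_+\big\|_{2p}^2=o(tr),\tag{2.20}$$

*with a deterministic error term.*

*Proof.* Let $\phi$ be the centred Gaussian field on $D$ with covariance $G$, and write $\mathrm P$ and $\mathrm E$ for its law and expectation. Put $u^2=(\log t)^{2d+1}$ in case (A). In case (B), put $u^2=C'r^{-q}\log t$ with $C'$ large. In both cases $u^2\ll tr^q$.

We claim that
$$\mu:=\mathrm E\sum_x(|\phi_x|-u)_+^{2p}=o((tr)^p).$$
In case (B), Gaussian tail bounds give $\mu=o(1)$. In case (A), by Lemma 2.7, the sites outside $Z$ contribute $o(1)$. Those in $Z$ contribute at most $Cv(s(\log t)^{2d})^p=C(s^{1+\gamma}(\log t)^{2d})^p$. This proves the claim. By Markov's inequality, the set
$$\mathcal B=\Big\{b\in\mathbb R^D:\sum_x(|b_x|-u)_+^{2p}\le2\mu\Big\}$$
has probability at least $\frac12$.

The squared Cameron–Martin norm of $\phi$ is $\mathcal E_\lambda$. By the Gaussian isoperimetric inequality, outside an event $\mathcal N$ of probability at most $e^{-E}$, we can write $\phi=b+\sqrt2f$ with $b\in\mathcal B$ and $\mathcal E_\lambda(f)\le E$.

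Let $\mathcal K$ be the set of $\ell\in[0,\infty)^D$ such that $\sqrt\ell\le f+|b|+1$ for some $b\in\mathcal B$ and some $f\ge0$ with $\mathcal E_\lambda(f)\le E$. This set is decreasing, and it contains $\frac12(\phi+1)^2$ outside $\mathcal N$.

Let $\zeta$ be the lifetime of the killed walk, taken independent of $\phi$. Eisenbaum's isomorphism theorem [E95], [MR06, Thm. 8.1.1] states that $\ell_\zeta+\frac12(\phi+1)^2$ has the law of $\frac12(\phi+1)^2$ under the signed measure $(1+\phi_0)\,\mathrm{dP}$. Hence

$$P^\omega(\ell_\zeta\notin\mathcal K)\le\mathrm E\big[1+|\phi_0|;\mathcal N\big]\le\Big(1+\sqrt{G(0,0)}\,(1+\sqrt{2E})\Big)e^{-E}\le Ct\,e^{-E}.$$

In the last step we used $G(0,0)\le1/\lambda\le t$.

The killing clock exceeds $t$ with probability $e^{-\lambda t}$. The walk leaves $D$ before time $t$ with probability at most $e^{-t}$, since this requires $n^2$ jumps. So, outside an event of probability $Ct\,e^{\lambda t-E}$, the vector $\ell_t$ is supported in $D$ and belongs to $\mathcal K$. In that case

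$$(\sqrt{\ell_t}-f)_+\le(|b|-u)_++\min\{\sqrt{\ell_t},\,u+1\}.$$

The $2p$-th powers of the last term sum to at most $t(u+1)^{2p-2}$, which is $\ll t(tr^q)^{p-1}=(tr)^p$. This proves (2.20). ∎

*The sharp upper bounds.* Consider case (H) under (2.14) and (A), or case (L) under $tr^{2q}\gg\log t$. In the latter case, (B) holds in every environment by Proposition 2.9.

Take $E=(1-\varepsilon)tI/\beta$. By (2.12) and (2.18), the event (2.20) implies $\|\ell_t\|_p\le(1-\varepsilon+o(1))tr$. Moreover, $\lambda t-E=-(1-\varepsilon/\beta)tI$ and $tI\gg\log t$. Therefore

$$P^\omega(\|\ell_t\|_p\ge tr)\le e^{-(1-o(1))tI}.\tag{2.21}$$

*The upper bound up to a constant.* Assume (A), and put
$$\rho=\min\big\{r^{2q/d},\ \max\{r/s^{1+\gamma},\,r^q/s\}\big\}.$$
Then $t\rho\gg\log t$. Take $\lambda=\eta\rho$ with a small $\eta>0$.

If $\beta<1$, then $\rho\le r^{1/\beta}$ gives $\lambda^{\beta-1}\le\eta^{\beta-1}r/\rho$. In all cases $1\le r/\rho$ and
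$$\min\{s^{1+\gamma},\,s^{1/q}\lambda^{-1/p}\}\le\eta^{-1/p}\,r/\rho .$$
Lemma 2.6 therefore gives, with $\theta=\max\{1-\beta,1/p\}<1$,
$$\|f\|_{2p}^2\le C\eta^{-\theta}\,\frac r\rho\,\mathcal E_\lambda(f).$$

Take $E=2\lambda t$. Then (2.20) implies $\|\ell_t\|_p\le(C\eta^{1-\theta}+o(1))tr$, which is less than $tr$ for small $\eta$. Hence

$$P^\omega(\|\ell_t\|_p\ge tr)\le e^{-ct\rho}.\tag{2.22}$$

*Conclusion of the proof of Theorem 1.1.* Take $s=2\log n$. By Lemma 2.5 and the Borel–Cantelli lemma, almost every $\omega$ is $(n,s)$-regular for all large $n$. Condition (A) holds because $tr\ge t^{1/p}$.

The hypothesis of (ii) is (2.14), so (2.21) gives the upper bounds in (ii) and (iii). For (i), use (2.21) in case (L) if $J(s,r)=r^{2q}$, and use (2.22) otherwise. ∎

*Conclusion of the proof of Theorem 1.2.* Note that $t^c\le s_t\le t$. If $s_t=tr^{2q}$, then (2.21) holds in case (L) for every environment. This gives the upper bound in (iii), and the one in (i) for such $r$.

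Otherwise take $s=s_t$. We first check the condition on $s$ in (A).

- If $s=(tr)^{1/(2+\gamma)}$, then $tr=s^{2+\gamma}$.
- If $s=(tr^q)^{1/2}\ge tr^{2q}$, then $r^{-q}\ge s$. So $tr=s^2r^{-q/p}\ge s^{2+1/p}$, and $2+\frac1p>1+\gamma$.

In both cases the condition holds. Since $tJ(s,r)=s$, Lemma 2.5 and (2.22) give

$$\mathbb P(\|\ell_t\|_p\ge tr)\le e^{-s_t}+\exp\big(-c\min\{tr^{2q/d},s_t\}\big),$$

which proves (i).

In (ii), necessarily $s=(tr)^{1/(2+\gamma)}$. So $s^{1+\gamma}=tr/s\ll r^{1-q}$, which is (2.14). Thus (2.21) holds in case (H) for all regular environments. The other environments have probability at most $e^{-s_t}$, which is negligible. ∎

### 2.7 Proof of Theorem 1.3

We work in case (H), and first show that near-extremals of (2.18) are close to $g_*$. More precisely, if $h\ge0$ is supported in $D$, $\mathcal Q_t(h)\le1+o(1)$ and $N_t(h)\ge1-o(1)$, then

$$\inf_yN_t\Big(h-g_*\Big(\frac{\cdot-y}\alpha\Big)\Big)\to0.\tag{2.23}$$

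Below, $o_R(1)$ denotes a quantity that vanishes when first $t\to\infty$ and then $R\to\infty$. Let $h_i$ be as in (2.19), and put $a_i=N_t(h_i)^2$. Then $\sum_ia_i\le1+o_R(1)$. The supports of the $h_i$ have bounded overlap, so $N_t(h)^{2p}\le C\sum_ia_i^p$. Hence the largest of the $a_i$, say $a_{i_0}$, is at least $c>0$.

Let $b$ be the sum of the $a_i$ with $|i-i_0|_\infty\ge2$. The supports of these $h_i$ are disjoint from that of $h_{i_0}$. Therefore

$$1-o(1)\le N_t(h)^2\le(a_{i_0}^p+b^p)^{1/p}+\sum_{|i-i_0|_\infty=1}a_i .$$

It follows that $a_{i_0}+b-(a_{i_0}^p+b^p)^{1/p}=o_R(1)$. Since $p>1$, this forces $b=o_R(1)$.

Put $h'=(\sum_{|i-i_0|_\infty\le1}h_i^2)^{1/2}$. Then $N_t(h-h')^2\le b$, and $\mathcal Q_t(h')\le\sum_i\mathcal Q_t(h_i)\le1+o_R(1)$. Apply Lemma 2.8 to $h'$. Every limit $g$ satisfies $\mathcal Q(g)\le1+o_R(1)$ and $\|g\|_{2p}\ge1-o_R(1)$.

Extremizing sequences for (2.13) are relatively compact in $L^{2p}$ up to translations [Li84]. By the uniqueness of $g_*$, the function $g$ is therefore within $o_R(1)$ of a translate of $g_*$ in $L^{2p}$. Approximating $g_*$ by compactly supported functions, we obtain (2.23).

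Now apply Lemma 2.10 with $E=(1+\varepsilon)tI/\beta$, where $\varepsilon=\varepsilon_t\to0$ slowly. The exceptional event has probability at most $Ct\,e^{-(1+\varepsilon/\beta)tI}$. By Lemma 2.1, this is negligible compared with $P^\omega(\|\ell_t\|_p\ge tr)$.

Suppose that (2.20) holds and that $\|\ell_t\|_p\ge tr$. Put $w=(\ell_t/(tr^q))^{1/2}$ and $h=f/(tr^q)^{1/2}$. By (2.12) and (2.18),

$$N_t(w)\ge1,\qquad N_t((w-h)_+)=o(1),\qquad\mathcal Q_t(h)\le1+o(1),\qquad N_t(h)\le1+o(1).$$

In particular $N_t(w\wedge h)\ge1-o(1)$, and so

$$N_t(h-w\wedge h)^{2p}\le N_t(h)^{2p}-N_t(w\wedge h)^{2p}=o(1).$$

Thus $N_t(w-h)=o(1)$, and (2.23) applies to $h$. So $w$ is within $o(1)$ of a translate of $g_*(\cdot/\alpha)$ in the norm $N_t$. Passing to squares by Hölder's inequality proves the theorem. ∎

## References

[A15] Y. Abe, Effective resistances for supercritical percolation clusters in boxes, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).

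[AD18] S. Armstrong and P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, *Comm. Pure Appl. Math.* 71 (2018).

[AP96] P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, *Ann. Probab.* 24 (1996).

[BB07] N. Berger and M. Biskup, Quenched invariance principle for simple random walk on percolation clusters, *Probab. Theory Related Fields* 137 (2007).

[BCR06] R. Bass, X. Chen and J. Rosen, Moderate deviations and laws of the iterated logarithm for the renormalized self-intersection local times of planar random walks, *Electron. J. Probab.* 11 (2006).

[BK12] M. Becker and W. König, Self-intersection local times of random walks: exponential moments in subcritical dimensions, *Probab. Theory Related Fields* 154 (2012).

[BM03] I. Benjamini and E. Mossel, On the mixing time of a simple random walk on the super critical percolation cluster, *Probab. Theory Related Fields* 125 (2003).

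[C10] F. Castell, Large deviations for intersection local times in critical dimension, *Ann. Probab.* 38 (2010).

[Ch10] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, AMS (2010).

[CL04] X. Chen and W. Li, Large and moderate deviations for intersection local times, *Probab. Theory Related Fields* 128 (2004).

[CLM14] F. Castell, C. Laurent and C. Mélot, Exponential moments of self-intersection local times of stable random walks in subcritical dimensions, *J. London Math. Soc.* 89 (2014).

[DS88] R. Durrett and R. Schonmann, Large deviations for the contact process and two dimensional percolation, *Probab. Theory Related Fields* 77 (1988).

[DV75] M. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I and II, *Comm. Pure Appl. Math.* 28 (1975).

[E95] N. Eisenbaum, Une version sans conditionnement du théorème d'isomorphisme de Dynkin, *Séminaire de Probabilités* XXIX (1995).

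[G99] G. Grimmett, *Percolation*, 2nd ed., Springer (1999).

[Ga89] A. Gandolfi, *Clustering and uniqueness in mathematical models of percolation phenomena*, thesis, Delft (1989).

[K86] H. Kesten, Aspects of first passage percolation, *Lecture Notes in Math.* 1180 (1986).

[KSW12] W. König, M. Salvi and T. Wolff, Large deviations for the local times of a random walk among random conductances, *Electron. Commun. Probab.* 17 (2012).

[Kw89] M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989).

[La10] C. Laurent, Large deviations for self-intersection local times of stable random walks, *Stochastic Process. Appl.* 120 (2010).

[La12] C. Laurent, Large deviations for self-intersection local times in subcritical dimensions, *Electron. J. Probab.* 17 (2012).

[Li84] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

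[MP07] P. Mathieu and A. Piatnitski, Quenched invariance principles for random walks on percolation clusters, *Proc. R. Soc. A* 463 (2007).

[MR04] P. Mathieu and E. Remy, Isoperimetry and heat kernel decay on percolation clusters, *Ann. Probab.* 32 (2004).

[MR06] M. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times*, Cambridge University Press (2006).

[Pa26] J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127.

[Pe08] G. Pete, A note on percolation on $\mathbb Z^d$: isoperimetric profile via exponential cluster repulsion, *Electron. Commun. Probab.* 13 (2008).

[Pi96] A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Related Fields* 104 (1996).

[T13] Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013).

[V93] L. Vincent, Grayscale area openings and closings, their efficient implementation and applications, *Proc. EURASIP Workshop on Mathematical Morphology* (1993).

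[W83] M. Weinstein, Nonlinear Schrödinger equations and sharp interpolation estimates, *Comm. Math. Phys.* 87 (1983).
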